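\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Db}{\mathrm{D}^{b}}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
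\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{On the Derived Categories of Toric Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a condition on the Newton polytopes of a smooth complete intersection in a projective toric orbifold which guarantees that its derived category is built from exceptional objects and derived categories of curves. No positivity or genericity of the equations is needed. A variety of this class has a full exceptional collection exactly when its odd Betti numbers vanish, so it satisfies the open direction of the conjecture of Lunts. The key step is a classification of the proper components of the critical locus of a minimal toric Landau--Ginzburg model of central charge at most one.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety and $\Db(X)$ its bounded derived category of coherent sheaves. If $\Db(X)$ has a full exceptional collection, then $h^{p,q}(X)=0$ for $p\ne q$. Sufficient conditions are much harder to find, and two have been conjectured. Lunts \cite[Conjecture 1.2]{EL} predicts a full exceptional collection on every Tate variety, that is, a variety assembled from affine spaces by cutting and pasting; cellular varieties are the basic example. Dubrovin \cite{Du} predicts one whenever the quantum cohomology is generically semisimple.

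The converse half of the conjecture of Lunts was recently disproved in \cite{LZZ}, and the half stated above is open. It is known for toric varieties by Kawamata \cite{Ka} and for rational homogeneous varieties by Samokhin and van der Kallen \cite{SK}. Efimov \cite{Ef} embedded the derived category of any cellular variety into a category with a full exceptional collection. Other examples, such as the Cayley Grassmannian studied by Guseva \cite{G}, have usually been treated one at a time.

In this paper we prove both predictions for a class of complete intersections in toric varieties, of arbitrary dimension and Picard number, defined by an inequality on Newton polytopes. We do not settle either conjecture in general. In particular, our method does not apply to zero loci of indecomposable bundles of higher rank, such as the Cayley Grassmannian.

\subsection{Complete intersections and codegrees}
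Let $\bP$ be a projective toric orbifold with character lattice $M$. By a \textbf{smooth complete intersection} $X\subset\bP$ we mean the zero locus of sections $s_1,\dots,s_c$ of line bundles on $\bP$, assumed smooth of codimension $c$. The line bundles need not be nef, and $X$ need not be transversal to the torus orbits. If $X$ avoids the stacky points, it is a variety.

On the open torus $s_j$ is a Laurent polynomial $f_j$, well defined up to a monomial. Put
\begin{equation}\label{cayley}
\sA=\{(u,e_j)\mid u \text{ is an exponent of } f_j\}\subset M\oplus\ZZ^c.
\end{equation}
The convex hull of $\sA$ is the \textbf{Cayley polytope} of $X$. For $c=1$ it is the Newton polytope.

\begin{definition}
The \textbf{codegree} of a lattice polytope $F$ is
$$\mu(F)=\sup\Big\{\sum t_k\ \Big|\ \sum t_k\ell_k=1 \text{ on } F\Big\},$$
where $t_k\ge0$, and the $\ell_k$ are integral affine functions that are nonnegative and not identically zero on $F$.
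\end{definition}
This is the dual form of the Fine $\QQ$-codegree, see \cite{Ba,GH}. Any decomposition of the constant function $1$ bounds it from below. For instance, $\mu(F)\ge1$ always.

\subsection{The main result}
A polytope counts as one of its own faces.

\begin{theorem}\label{main}
Let $X$ be a smooth complete intersection in a projective toric orbifold. Assume that
\begin{equation}\label{condition}
2\mu(F)\ge\dim F\quad\text{for every nonempty face $F$ of the Cayley polytope.}
\end{equation}
Then $\Db(X)$ has a semiorthogonal decomposition in which each component is either generated by an exceptional object or equivalent to the derived category of a smooth projective curve. If all the inequalities \eqref{condition} are strict, then $\Db(X)$ has a full exceptional collection.
\end{theorem}

\begin{corollary}\label{lunts}
Let $X$ be as in Theorem \ref{main} and assume it is a variety. Then $\Db(X)$ has a full exceptional collection if and only if the odd Betti numbers of $X$ vanish. In particular, it has one if $X$ is a Tate variety, or if the big quantum cohomology of $X$ is generically semisimple.
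\end{corollary}

Condition \eqref{condition} involves neither the coefficients of the $f_j$ nor the fan of $\bP$. So a single computation covers all smooth compactifications of a system of equations as a toric complete intersection.

\begin{corollary}\label{examples}
Let $x_1,\dots,x_k,t_1,\dots,t_e$ be a basis of characters of the torus, and assume that the $f_j$ are polynomials in $x$ whose coefficients are Laurent polynomials in $t$. Condition \eqref{condition} holds in each of the following cases:
\begin{enumerate}
\item[(a)] all $f_j$ have degree at most $1$ in $x$, and $e\le2$;
\item[(b)] $c=1$, the degree of $f_1$ in $x$ is at most $2$, and $e\le1$;
\item[(c)] $c=2$, the degrees of $f_1,f_2$ are at most $2$, and $e=0$;
\item[(d)] $c=k$, $f_j=x_j-g_j(t)$, and for each $l$ the Minkowski sum of the Newton polytopes of any $l$ of the $g_j$ has dimension at most $l+1$.
\end{enumerate}
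The inequalities are strict in \textup{(a)} if $e\le1$, in \textup{(b)} if $e=0$, and in \textup{(d)} if the dimensions are at most $l$.
\end{corollary}
The strict cases include complements of hyperplane arrangements and of toric arrangements. A plane cubic shows that strictness is needed in the last claim of Theorem \ref{main}. A quartic surface shows that $\dim F$ cannot be replaced by $\dim F-1$ in \eqref{condition}.

The closest earlier results are Kawamata's theorem, which is the case $c=0$, and the theorem of Favero, Kaplan and Kelly \cite{FKK} on invertible polynomials with maximal grading, where the polytope is a unimodular simplex. For the standard projective models in (b) and (c) the decompositions go back to Bondal and Orlov \cite{BO} and Kuznetsov \cite{Ku}.

The proof goes as follows. We realize $\Db(X)$ as a direct summand of the category of matrix factorizations of a toric Landau--Ginzburg model, partially compactified as far as the potential allows. Then we run the toric minimal model program on this model. Such partial compactifications were used by Favero and Kelly \cite{FK}. The categorical form of the program is due to Kawamata \cite{Ka} and to Ballard, Favero and Katzarkov \cite{BFK}; see also \cite{KS,FKK2}. It breaks the category into minimal models attached to the faces $F$.

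The new part is the analysis of these minimal models. Their critical loci can be complicated and nonproper, but only the proper connected components contribute to $\Db(X)$. Along such a component the central charge is at most $\dim F+1-2\mu(F)$. When this number is at most $1$, a count of weights leaves three possibilities: a simple singularity, a simple elliptic singularity, or a curve with a family of quadratic forms. We compute the category in each case.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about factorization categories. Section \ref{sec:models} reduces the problem to minimal models. Section \ref{sec:local} treats the three kinds of critical components. Section \ref{sec:minimal} shows that no others occur and completes the proof. The codegrees needed for Corollary \ref{examples} are estimated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
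\subsection{Semiorthogonal decompositions}
We work over $\CC$. Call a triangulated category \textbf{curve-like} if it has a semiorthogonal decomposition whose components are derived categories of points or of smooth connected projective curves. A \textbf{summand} of $\cT$ is a component of a completely orthogonal decomposition $\cT=\cA\oplus\cA'$. A category $\cA$ is \textbf{bounded} if $\Hom(E,E[k])=0$ for every $E\in\cA$ and $k\gg0$.

\begin{lemma}\label{summand}
Let $\cA$ be a summand of $\cT=\langle\cT_1,\dots,\cT_k\rangle$. Then $\cA\cap\cT_i$ is a summand of $\cT_i$, and $\cA=\langle\cA\cap\cT_1,\dots,\cA\cap\cT_k\rangle$. In particular, being curve-like and having a full exceptional collection both pass to summands.
\end{lemma}
\begin{proof}
Each $\cT_i$ is closed under direct summands of objects, so the projections to $\cA$ and $\cA'$ preserve it. This gives the first claim. The derived category of a point or of a connected curve has no nontrivial summands, which gives the second.
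\end{proof}

\subsection{Factorizations}
Let a diagonalizable group $\Gamma$ act diagonally on $\bA^n$, let $\vartheta\colon\Gamma\to\Gm$ be a surjective character, and let $W$ be a polynomial of weight $\vartheta$. For an invariant open subset $Y\subset\bA^n$ we denote by $\MF(Y)$ the idempotent completion of the derived category of coherent $\Gamma$-equivariant factorizations of $W$ on $Y$, see \cite{BFK,LP,PV}. We write $E(\chi)$ for the twist by a character, so that $E(\vartheta)\simeq E[2]$.

Every coherent factorization is isomorphic to a locally free one. For these, morphisms are computed by the $\Gamma$-invariant hypercohomology of the complex $\cHom(E,E')$. For any object $E$ of the completion, $E\oplus E[1]$ is a factorization.

The reduced critical locus $\Crit W\subset Y$ lies in $\{W=0\}$ by the Euler relation. The \textbf{support} of a locally free factorization $E$ is the set of $z\in\{W=0\}$ at which the two-periodic complex $E|_z$ is not exact. It is a closed invariant subset of $\Crit W$. For an object of the completion we use $E\oplus E[1]$. We write $\MF_Z$ for the subcategory of objects supported in $Z$.

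\begin{lemma}\label{support}
\textup{(i)} One has $\Hom(E,E'(\chi)[k])\ne0$ for some $\chi$ and $k$ if and only if the supports of $E$ and $E'$ meet.

\textup{(ii)} If $Z\subset\Crit W$ is closed, reduced and invariant, then $\Supp\cO_Z=Z$.

\textup{(iii)} Let $\Crit W=Z\sqcup Z'$ with $Z,Z'$ closed and invariant. Then $\MF(Y)=\MF_Z\oplus\MF_{Z'}$, and $\MF_Z\simeq\MF(Y')$ for every invariant open $Y'\subset Y$ with $Y'\cap\Crit W=Z$.

\textup{(iv)} If moreover $Z$ is smooth, the objects $\cO_Z(\chi)$ generate $\MF_Z$ as a thick subcategory.
\end{lemma}
\begin{proof}
(i) A two-periodic complex of finite free modules over a regular local ring is exact if and only if its closed fiber is. So the cohomology of $\cHom(E,E')$ has support $\Supp E\cap\Supp E'$. Since $Y$ is quasi-affine, this complex is exact if and only if its hypercohomology vanishes in all weights.

(ii) At a smooth point of $Z$ the function $W$ lies in the square of the ideal of $Z$. Hence the differential of the Koszul factorization representing $\cO_Z$ vanishes at this point.

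(iii) Hypercohomology of a complex supported on $Z\sqcup Z'$ is the sum of two parts, and the first is the hypercohomology on $Y'$. This provides the required idempotents and full faithfulness. Coherent factorizations extend from $Y'$ to $Y$, so the restriction is an equivalence.

(iv) We may assume $\Crit W=Z$. The partial derivatives of $W$ act nilpotently on any object $E$, so $E$ is a summand of its tensor product with the Koszul complex of their high powers. This product is an iterated extension of factorizations on $Z$. Since $W|_Z=0$, each of those is an extension of two factorizations with zero differential. Finally, the $\cO_Z(\chi)$ generate all equivariant coherent sheaves on the smooth quasi-affine variety $Z$.
\end{proof}

We use the following two theorems. The first is due to Isik and Shipman; for the equivariant version see \cite{Hi}.

\begin{theorem}\label{knorrer}
Let a diagonalizable group $G$ act diagonally on an open set $\Omega\subset\bA^{n}$, and let $s_1,\dots,s_c$ be a regular sequence of semi-invariant functions. Let $G\times\Gm$ act on $\Omega\times\bA^c$ so that $W=\sum p_js_j$ is $G$-invariant and $\Gm$ scales the coordinates $p_j$. Then $\MF(\Omega\times\bA^c)\simeq\Db([\{s=0\}/G])$.
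\end{theorem}

\begin{theorem}[{\cite[Theorem 3.5.2]{BFK}}]\label{bfk}
Let $\lambda\colon\Gm\to\ker\vartheta$ act with coprime weights $c_1,\dots,c_n$, where $\eta=\sum c_i\ge0$. Let $Y_0\subset\bA^n$ be a $\Gm^n$-invariant open subset, and put $S_\pm=\{z\in Y_0\mid z_i=0\text{ whenever }\pm c_i>0\}$. Assume that the projection to the $\lambda$-fixed subspace maps both $S_+$ and $S_-$ into $Y_0$. Then $\MF(Y_0\setminus S_+)$ has a semiorthogonal decomposition consisting of $\MF(Y_0\setminus S_-)$ and $\eta$ further components. Each of them is equivalent to the subcategory of $\MF(Y_0^\lambda)$ on which $\lambda$ acts with a given weight.
\end{theorem}

\section{Toric Landau--Ginzburg models}\label{sec:models}
\subsection{Models and phases}
\begin{definition}
A \textbf{model} consists of a lattice $\Lambda$, a vector $\rho\in\Lambda$, a finite set $\sA\subset\{m\in\Lambda^\vee\mid\langle m,\rho\rangle=1\}$, nonzero coefficients $a_m$ for $m\in\sA$, and vectors $b_1,\dots,b_n\in\Lambda$ that span $\Lambda_\RR$ and lie in the cone
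$$\sigma=\{b\in\Lambda_\RR\mid\langle m,b\rangle\ge0\text{ for all }m\in\sA\}.$$
The model is \textbf{saturated} if the $b_i$ generate the monoid $\sigma\cap\Lambda$. It satisfies \eqref{condition} if the faces of the convex hull of $\sA$ do.
\end{definition}
The $b_i$ define a surjection $\beta\colon\Gm^n\to\Lambda\otimes\Gm$. Put
$$\Gamma=\{(g,s)\in\Gm^n\times\Gm\mid\beta(g)=\rho(s)\},\qquad\vartheta(g,s)=s,\qquad W=\sum_{m\in\sA}a_m\prod_iz_i^{\langle m,b_i\rangle},$$
and $G=\ker\vartheta$. For a saturated model the $b_i$ generate $\Lambda$, so $G$ and $\Gamma$ are tori.

Let $h\in\RR^n$. A set $I\subset\{1,\dots,n\}$ is \textbf{$h$-admissible} if there is $m\in\Lambda^\vee_\RR$ with $\langle m,b_i\rangle\le h_i$ for all $i$ and with equality for $i\in I$. For fixed $I$ this is a closed condition on $h$. Put
$$I(z)=\{i\mid z_i=0\},\qquad Y_h=\{z\in\bA^n\mid I(z)\text{ is $h$-admissible}\}.$$
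A \textbf{circuit} is a primitive integral relation $\sum c_ib_i=0$ with minimal support. We call $h$ \textbf{generic} if $\langle c,h\rangle\ne0$ for all circuits $c$, and then call $Y_h$ a \textbf{phase}. In this case the vectors indexed by an admissible set are linearly independent, and $Y_h$ depends only on the chamber of $h$. A phase is the stable locus for a character of $G$, and its geometric quotient $Y_h/G$ is a toric variety projective over $\Spec\CC[z]^G$, see \cite[Chapter 14]{CLS}.

\subsection{Wall crossing}
Let $h^0$ be orthogonal to exactly one pair of circuits $\pm c$. Put $C_\pm=\{i\mid\pm c_i>0\}$ and $C=C_+\cup C_-$. Choose $h^\pm$ close to $h^0$ with $\pm\langle c,h^\pm\rangle>0$, and denote the three corresponding open sets by $Y_0$ and $Y_\pm$.

The \textbf{wall model} has the lattice $\bar\Lambda=\Lambda/(\Lambda\cap\mathrm{span}(b_i\mid i\in C))$, the images $\bar\rho$ and $\bar b_j$ for $j\notin C$, and the exponents $\bar\sA=\sA\cap\bar\Lambda^\vee$.

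\begin{lemma}\label{wall}
Assume $\sum c_i\ge0$. Then $\MF(Y_+)$ has a semiorthogonal decomposition into $\MF(Y_-)$ and finitely many copies of $\MF(\bar Y)$, where $\bar Y$ is a phase of the wall model. If $\sum c_i=0$ there are no such copies. If the model is saturated, or satisfies \eqref{condition} or its strict form, then so does the wall model.
\end{lemma}
\begin{proof}
For every $m$ and $h$ we have
\begin{equation}\label{slack}
\sum c_i\,(h_i-\langle m,b_i\rangle)=\langle c,h\rangle.
\end{equation}
So an $h^+$-admissible set does not contain $C_+$. By closedness it is $h^0$-admissible.

Conversely, let $I$ be $h^0$-admissible and let $i_0\in C_+\setminus I$. Choose $m$ as in the definition and let $J\supset I$ be the set of all indices where equality holds. If the $b_j$ with $j\in J$ are independent, a small perturbation of $m$ shows that $J$ is $h^+$-admissible. Otherwise $\pm c$ are the only circuits supported in $J$, so we can perturb $m$ to get equalities for $h^+$ on $J\setminus\{i_0\}$. The inequality at $i_0$ then follows from \eqref{slack}. The same argument applies to $h^-$, so $Y_\pm=Y_0\setminus S_\pm$ in the notation of Theorem \ref{bfk}.

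By \eqref{slack}, if an $h^0$-admissible set $I$ contains $C_+$ or $C_-$, then $I\cup C$ is $h^0$-admissible. Hence Theorem \ref{bfk} applies to $\lambda(t)=(t^c,1)$.

Choose $m_0$ with $\langle m_0,b_i\rangle=h^0_i$ for $i\in C$, and put $\bar h_j=h_j^0-\langle m_0,b_j\rangle$. Then $Y_0^\lambda$ is the open set $\bar Y$ of the wall model defined by $\bar h$. The vector $\bar h$ is generic. Indeed, a circuit $\bar c$ orthogonal to $\bar h$ would make $h^0$ orthogonal to the whole two-dimensional space of relations supported on $C\cup\mathrm{supp}(\bar c)$, and this space contains a circuit other than $\pm c$.

The group $G\cap\Gm^C$ acts trivially on $Y_0^\lambda$, its identity component is the image of $\lambda$, and the quotient of $\Gamma$ by it is the group of the wall model. All its characters extend to $\Gamma$. So each weight subcategory of $\MF(Y_0^\lambda)$ is a finite direct sum of copies of $\MF(\bar Y)$.

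An element of $\bar\Lambda$ that is nonnegative on $\bar\sA$ lifts to $\sigma\cap\Lambda$: take any lift and add a large multiple of $\sum_{i\in C}b_i$. Thus saturation is inherited. Finally, $\bar\sA$ consists of the points of $\sA$ on a face, possibly empty, of its convex hull. Codegrees are the same in $\bar\Lambda^\vee$ and in $\Lambda^\vee$, so \eqref{condition} and its strict form are inherited too.
\end{proof}

\begin{definition}
A phase $Y$ is \textbf{minimal} if for every $z\in Y$ there is $m\in\Lambda_\RR^\vee$ with $\langle m,b_i\rangle\ge1$ for all $i$ and with equality for $i\in I(z)$.
\end{definition}

\begin{proposition}\label{mmp}
Let $Y$ be a phase of a saturated model satisfying \eqref{condition}. Then $\MF(Y)$ has a semiorthogonal decomposition into categories of minimal phases of saturated models satisfying \eqref{condition}. The same holds for the strict form of \eqref{condition}.
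\end{proposition}
\begin{proof}
We argue by induction on $n$. Write $Y=Y_h$ and $\mathbf 1=(1,\dots,1)$. After a small perturbation of $h$, the ray $h-t\mathbf 1$, $t\ge0$, meets the circuit hyperplanes one at a time. At each crossing we may normalize the circuit so that $\sum c_i>0$, and then the ray passes from $Y_+$ to $Y_-$. We apply Lemma \ref{wall} and use the induction hypothesis for the wall models. A set that is admissible for all large $t$ is $(-\mathbf 1)$-admissible by rescaling and closedness. So the last phase is minimal.
\end{proof}

\section{Critical components}\label{sec:local}
In this section $Y$ is a phase of an arbitrary model. An expression $\rho=\sum q_ib_i$ with $q_i\in\QQ$ gives a one-parameter subgroup
$$\gamma(s)=(s^{dq_1},\dots,s^{dq_n};s^d)\in\Gamma,$$
where $d>0$ is a common denominator. The \textbf{weight} of a $\gamma$-homogeneous element is its degree divided by $d$. Thus $z_i$ has weight $q_i$ and $W$ has weight $1$.

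\subsection{Curves}
Let $Z\subset Y^\gamma$ be a smooth invariant union of connected components of $\Crit W$. Its normal bundle is a sum of weight subbundles $N_q$, and the Hessian of $W$ pairs $N_q$ with $N_{1-q}$.

\begin{proposition}\label{curve}
Assume that $Z/G$ is a projective curve, that the Hessian pairing is perfect for $q\ne\frac12$, and that its discriminant on $N_{1/2}$ has only simple zeros. Then $\MF_Z$ is curve-like.
\end{proposition}
\begin{proof}
We identify $\MF_Z$ with the derived category of a hereditary order on the smooth curve $B=Z/G$.

Let $\mathrm{pr}$ be the projection of $\bA^n$ to the $\gamma$-fixed subspace. By Lemma \ref{support}(iii) we may remove the other critical points and replace $Y$ by its intersection with $\mathrm{pr}^{-1}(Y)$. Then
$$Z'=\{z\in Y\mid\mathrm{pr}(z)\in Z,\ z_i=0\text{ whenever }0\ne q_i\le\tfrac12\}$$
is smooth and closed. A monomial of weight $1$ in variables of weight $0$ or greater than $\frac12$ is linear in the latter. Since $dW$ vanishes on $Z$, we get $W|_{Z'}=0$. So $E=\cO_{Z'}$ is an object of $\MF_Z$. The sheaf $\cO_Z$ has a Koszul resolution by twists of $E$, so these twists generate $\MF_Z$ by Lemma \ref{support}(iv).

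We compute the local endomorphisms of $E$ as in \cite[Section 5.5]{Dy}. Near a point of $Z$ choose homogeneous local equations $y_k$ of $Z'$ with independent differentials, and write $W=\sum y_kw_k$ with $w_k$ homogeneous. The object $E$ is represented by the Koszul factorization on odd generators $\theta_k$, with differential $\sum(y_k\partial/\partial\theta_k+w_k\theta_k)$. Its endomorphism complex is quasi-isomorphic to the Koszul complex of the functions $w_k|_{Z'}$.

By the assumption on the Hessian, the $w_k|_{Z'}$ of weight greater than $\frac12$ form a regular sequence defining $Z$. The others have weight $\frac12$, so they vanish. Hence the cohomology is $\Lambda^\bullet N_{1/2}$, a vector bundle on $Z$. For $w_j$ of weight $\frac12$ write $w_j=\sum_k y_kw_{jk}$. The odd endomorphisms $\partial/\partial\theta_j-\sum_kw_{jk}\theta_k$ are closed, and their anticommutators are $-w_{jk}-w_{kj}$. So the cohomology algebra is, up to a sign of the form, the Clifford algebra of the Hessian on $N_{1/2}$.

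For a pair $a=(\chi,k)$ put $E(a)=E(\chi)[k]$, and let $\deg a$ be $k$ plus twice the weight of $\chi$. Functions on $Z$ and the Clifford generators all have degree zero in this sense. For an open set $U\subset B$ let $Y_U$ be obtained from $Y$ by removing the part of $Z$ over $B\setminus U$. The morphism complexes of the categories $\MF(Y_U)$ form complexes of sheaves on $B$. If $U$ is affine, so is its preimage in $Z$, and the computation above gives
\begin{equation}\label{pure}
\Hom_{\MF(Y_U)}(E(a),E(a'))=0\qquad\text{unless }\deg a=\deg a'.
\end{equation}

Let $H$ be the stabilizer in $\Gamma$ of a point of $Z$. A character trivial on $H$ is the character of a Laurent monomial invertible near this point, and $\vartheta$ generates a subgroup of finite index in the character group $H^\vee$. So there is a finite sum $T=\bigoplus E(a_i)$ with $0\le\deg a_i<1$ such that, locally on $B$, every $E(a)$ is a shift of a summand of $T$. By \eqref{pure} the endomorphism complex of $T$ is a locally free sheaf of $\cO_B$-algebras $\cB$, placed in degree zero.

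Taking local morphisms from $T$ therefore gives a fully faithful functor from $\MF_Z$ to perfect complexes of $\cB$-modules. A power of the character defining the phase, extended to $\Gamma$ so as to be trivial on $\gamma$, descends to an ample line bundle $L$ on $B$. The image of the functor is thick and contains all $\cB\otimes L^k$, so the functor is an equivalence.

After completion at a point of $B$, the category of $\cB$-modules is a product of copies of the category of graded modules over a Clifford algebra over $\CC[[x]]$. The grading group is the finite group $\ker(\deg)\subset(H^\vee\oplus\ZZ)/(\vartheta,-2)$, and the form is $\langle1,\dots,1\rangle$ or $\langle x,1,\dots,1\rangle$. These Clifford algebras are crossed products of $\CC[[x]]$ or $\CC[[\sqrt x]]$ with a finite group. So $\cB$ is a hereditary order in a semisimple algebra.

By Tsen's theorem and \cite{CI}, coherent $\cB$-modules are coherent sheaves on a disjoint union of smooth projective orbifold curves. The derived category of an orbifold curve is semiorthogonally generated by that of its coarse curve and an exceptional collection, see \cite{IU}.
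\end{proof}

\subsection{Slices}\label{slices}
Let $z\in Y^\gamma$ be a critical point, and let $H\subset\Gamma$ be its stabilizer. Put $r=\mathrm{rank}\,\Lambda$. Extend $I(z)$ to a set $J$ indexing a basis of $\Lambda_\RR$, and let $V\simeq\bA^r$ be the subspace through $z$ on which the coordinates outside $J$ are constant. We take $z$ as its origin. The group $H$ acts linearly on $V$, and $V$ is transversal to the $G$-orbits.

By the equivariant splitting lemma there are formal coordinates on $V$, consisting of eigenvectors of $H$, in which
\begin{equation}\label{split}
W=W_0(x_1,\dots,x_k)+Q(u_1,\dots,u_{r-k}).
\end{equation}
Here $Q$ is a nondegenerate quadratic form and $W_0$ has no terms of degree less than $3$. Denote by $\omega_1\ge\dots\ge\omega_k$ the weights of the $x_i$. The weights of the $u_j$ are symmetric about $\frac12$. So the \textbf{central charge} can be written in two ways:
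\begin{equation}\label{charge}
\hat c=r-2\sum_{i=1}^nq_i=\sum_{i=1}^k(1-2\omega_i).
\end{equation}

Suppose $z$ is an isolated critical point in $V$, and put $Z=Gz$. Then $\MF_Z$ is generated by the twists of $\cO_Z$. The $H^\vee$-graded dg algebra of endomorphisms of $\cO_Z$ can be computed from the Koszul factorization on the formal completion of $V$, as in \cite{Dy}. Hence $\MF_Z$ depends only on $H$, $\vartheta$ and the normal form \eqref{split}.

\subsection{Isolated points}
In this subsection $z$ is isolated in $V$ and all $\omega_i$ are positive, so $W_0$ is a quasi-homogeneous polynomial.

\begin{proposition}\label{simple}
If $\hat c<1$, then $\MF_Z$ has a full exceptional collection.
\end{proposition}
\begin{proof}
A quasi-homogeneous isolated singularity with $\hat c<1$ is simple \cite{Sa}. So by \cite{Kn} the power series \eqref{split} has finitely many indecomposable ungraded matrix factorizations. Let $\Phi$ be the forgetful functor from $\MF_Z$ to their category. The space
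$$\Hom(\Phi E,\Phi E')=\bigoplus_{\chi\in H^\vee}\Hom(E,E'(\chi))$$
is finite-dimensional.

Let $E$ and $E'$ be indecomposable and not twists of each other. The ideal of $\End(\Phi E)$ generated by maps factoring through $\Phi E'$ is spanned by homogeneous noninvertible elements. Each of them is nilpotent: either its degree has infinite order, or some power lies in the radical of the local algebra $\End(E)$. A finite-dimensional ideal spanned by nilpotent elements is nilpotent, so $\Phi E$ and $\Phi E'$ have no common summand.

Thus $\MF_Z$ has finitely many indecomposable objects up to twist, and hence up to shift. By \cite{Ha}, an idempotent complete algebraic triangulated category over $\CC$ with this property and with finite-dimensional spaces $\bigoplus_k\Hom(E,E'[k])$ is the derived category of a disjoint union of Dynkin quivers.
\end{proof}

The next argument is a variant of Orlov's correspondence \cite{Or}, adapted to the presence of $Q$.

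\begin{proposition}\label{elliptic}
Assume that either $k=2$ and $\omega_1+\omega_2=\frac12$, or $k=3$ and $\omega_1=\omega_2=\omega_3=\frac13$. Then $\MF_Z$ is curve-like.
\end{proposition}
\begin{proof}
The group $H$ acts faithfully and diagonally in the coordinates $(x,u)$. Let $\Lambda'\subset\QQ^r$ consist of all $v$ such that $\exp(2\pi iv)$ lies in the finite group $H\cap\ker\vartheta$. The vector $\rho'$ of weights of the coordinates lies in $\Lambda'$. Together with $W_0+Q$ and the standard basis, these data form a model with group $H$, and $\MF_Z\simeq\MF(\bA^r)$.

Put $(\kappa,\nu)=(2,2)$ if $k=2$, and $(\kappa,\nu)=(1,4)$ if $k=3$. Let $b\in\QQ^r$ have the entry $\kappa\omega_i$ at $x_i$, and the entry $\nu(q-\frac12)$ at a variable $u_j$ of weight $q$. Then $b-\nu\rho'\in\ZZ^r$, so $b\in\Lambda'$. The entries of $b$ add up to $1$. We add $b$ to the model and call the new coordinate $p$. The potential becomes
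$$p^\kappa W_0(x)+Q(u).$$
There is a single circuit up to sign, and the sum of its entries is zero. By Lemma \ref{wall} the two phases have equivalent categories.

All critical points have $u=0$. In one phase this forces $p\ne0$, so by Lemma \ref{support}(iii) its category is $\MF_Z$. In the other phase it forces $x\ne0$, hence $dW_0\ne0$. The critical locus is then $\{p=u=0\}$ if $\kappa=2$, and $\{p=u=W_0=0\}$ if $\kappa=1$. It is smooth and its quotient is a projective curve. It is fixed by the subgroup $\gamma$ attached to $\rho'=\kappa^{-1}b+(\rho'-\kappa^{-1}b)$, because the last vector has no $x$-entries. The normal Hessian is nondegenerate, except that for $\kappa=2$ it degenerates simply along $W_0=0$ in the direction $p$, which has weight $\frac12$. So Proposition \ref{curve} applies.
\end{proof}

\section{Minimal phases}\label{sec:minimal}
\subsection{Proper components}
Let $Y$ be a nonempty minimal phase of a saturated model. Some linear form is positive on all $b_i$, so the cone $\sigma$ contains no line and $\sA$ spans $\Lambda_\RR^\vee$. If $\sA=\emptyset$, then $n=0$ and $\MF(Y)$ is the derived category of a point.

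Assume from now on that $\sA\ne\emptyset$. Its convex hull $P$ has dimension $r-1$. The ring $\CC[z]^G$ is spanned by the lattice points of the cone over $P$, so it is positively graded by $\vartheta$. Since $Y/G$ is projective over its spectrum, the $\Gamma$-invariant cohomology of every equivariant coherent sheaf on $Y$ is finite-dimensional. Hence $\MF(Y)$ has finite-dimensional morphism spaces, and every object is a finite sum of indecomposable ones.

\begin{lemma}\label{proper}
A bounded summand $\cA\subset\MF(Y)$ is a summand of $\bigoplus\MF_Z$, where $Z$ runs over the connected components of $\Crit W$ such that $Z/G$ is projective.
\end{lemma}
\begin{proof}
Let $S$ be the union of the supports of the objects of $\cA$. Let $Z'$ be an irreducible component of $\Crit W$ that meets the support of some $A\in\cA$. By Lemma \ref{support}(ii) there is an indecomposable summand $E$ of $\cO_{Z'}$ with support $Z'$. By Lemma \ref{support}(i) some twist of $E$ is not orthogonal to $A$. Being indecomposable, this twist lies in $\cA$. So $Z'\subset S$, and $S$ is a union of connected components of $\Crit W$.

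If a $G$-invariant monomial of degree $e>0$ were nonzero at a point of $\Supp A$, its powers would give nonzero morphisms $A\to A[2ek]$ for all $k>0$. Since $\cA$ is bounded, $S/G$ lies over the vertex of $\Spec\CC[z]^G$. So it is projective.
\end{proof}

\begin{proposition}\label{classification}
Assume $2\mu(P)\ge\dim P$. Let $Z$ be a connected component of $\Crit W$ such that $Z/G$ is projective. Then $\MF_Z$ is curve-like. If $2\mu(P)>\dim P$, it has a full exceptional collection.
\end{proposition}
\begin{proof}
Embed $Y/G$ into a projective space equivariantly for $\Gm=\Gamma/G$. Among the fixed points of $Z/G$ choose one of maximal weight, and let $z\in Z$ represent it. A nontrivial orbit in $Z/G$ has a larger weight at its limit for $s\to\infty$ than at its limit for $s\to0$. So no such orbit tends to a point of maximal weight as $s\to0$.

Since the image of $z$ is fixed, we have $\rho=\sum_{i\in I(z)}q_ib_i$. Let $\gamma$ be the corresponding subgroup. The locus $Y^\gamma$ is connected, so all points of $Z\cap Y^\gamma$ have maximal weight. In what follows $z$ is any of them, and we use the notation of Subsection \ref{slices}.

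First we bound the central charge. Choose $m$ for $z$ as in the definition of a minimal phase. By saturation, $\langle m,\ell\rangle\ge1$ for every nonzero $\ell\in\sigma\cap\Lambda$. These $\ell$ are exactly the functions allowed in the definition of $\mu(P)$, and $\rho$ is the constant function $1$. Therefore $\sum q_i=\langle m,\rho\rangle\ge\mu(P)$, and \eqref{charge} gives
\begin{equation}\label{bound}
\hat c\le\dim P+1-2\mu(P)\le1.
\end{equation}

Next we count weights. Let $V_+\subset V$ be the subspace of positive weights. It lies in $Y$. A critical point of $V_+$ other than the origin would lie in $Z$ and would give a nontrivial orbit tending to the image of $z$ as $s\to0$. So the origin is the only critical point of $W$ lying on $V_+$. The formal completion of $V_+$ does not depend on the choice of homogeneous coordinates, so the same holds in the coordinates \eqref{split}.

Suppose $\omega_i>0$. The partial derivatives of $W_0$ cut out only the origin in the subspace with coordinates $x_1,\dots,x_i$. So at least $i$ of them are nonzero on this subspace. They have no constant or linear terms, so such a derivative $\partial W_0/\partial x_j$ has weight $1-\omega_j\ge2\omega_i$. We conclude that
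\begin{equation}\label{weights}
\omega_{k+1-i}\le1-2\omega_i\qquad\text{whenever }\omega_i>0.
\end{equation}

Group the terms of $\hat c=\sum(1-2\omega_i)$ into pairs $i<k+1-i$, with one middle term if $k$ is odd. A pair contributes at least $2-4\omega_i$, and by \eqref{weights} also at least $2\omega_i$ if $\omega_i>0$. So it contributes at least $\frac23$, with equality only if both weights are $\frac13$. By \eqref{weights} the middle weight is at most $\frac13$, so it contributes at least $\frac13$. Now \eqref{bound} gives $k\le3$, and for $k=3$ all the weights are $\frac13$.

If $k=2$, then $\omega_1+\omega_2\ge\frac12$, so $\omega_1>0$ and $\omega_2\le1-2\omega_1\le2\omega_2$. Hence $\omega_2\ge0$, and $\omega_2=0$ forces $\omega_1=\frac12$. If $k=1$, then $\omega_1\ge0$. This leaves the following cases.
\begin{enumerate}
\item All $\omega_i$ are positive and $\hat c<1$.
\item All $\omega_i$ are positive and $\hat c=1$. The weights are then as in Proposition \ref{elliptic}.
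\item $k=1$, $\omega_1=0$ and $\hat c=1$. Here $W_0=0$.
\item $k=2$, $(\omega_1,\omega_2)=(\frac12,0)$ and $\hat c=1$. Here $W_0=a(x_2)x_1^2$ with $a(0)=0$. Since the $x_1$-axis is not critical, $a'(0)\ne0$.
\end{enumerate}
In cases (1) and (2) the critical point is isolated in $V$, so $Z=Gz$, and we apply Proposition \ref{simple} or Proposition \ref{elliptic}.

Otherwise every point of $Z\cap Y^\gamma$ is of type (3) or (4). Near such a point $Z\cap V$ is a smooth curve fixed by $\gamma$. Hence $Z\cap Y^\gamma$ is open and closed in $Z$, so it equals $Z$. The normal forms show that the hypotheses of Proposition \ref{curve} hold.

If $2\mu(P)>\dim P$, then $\hat c<1$ by \eqref{bound}, and only case (1) occurs.
\end{proof}

\subsection{Proof of the main result}
\begin{theorem}\label{lg}
Let $Y$ be a phase of a saturated model satisfying \eqref{condition}. Then every bounded summand of $\MF(Y)$ is curve-like. If the inequalities \eqref{condition} are strict, it has a full exceptional collection.
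\end{theorem}
\begin{proof}
By Proposition \ref{mmp} and Lemma \ref{summand} we may assume that $Y$ is minimal. Then we combine Lemma \ref{proper}, Proposition \ref{classification} and Lemma \ref{summand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Db(X)$ is bounded, it suffices to realize it as a summand of the category of a phase of a saturated model with exponents \eqref{cayley}.

Let $v_1,\dots,v_l\in M^\vee$ be the vectors of the stacky fan of $\bP$, let $D_i$ be the toric divisors, and let $\Omega\subset\bA^l$ be the open set of the Cox construction. Write $s_j$ as a section of $\cO(\sum_ia_{ij}D_i)$. Put $\Lambda=M^\vee\oplus\ZZ^c$ and
$$\rho=(0;1,\dots,1),\qquad b_i=(v_i;a_{i1},\dots,a_{ic}),\qquad b_{l+j}=(0;e_j).$$
With the exponents \eqref{cayley} and the coefficients of the $f_j$, this is a model with $W=\sum p_js_j$. By Theorem \ref{knorrer} we have $\MF(\Omega\times\bA^c)\simeq\Db(X)$. Since $X$ is smooth of codimension $c$, the critical locus in $\Omega\times\bA^c$ is $\{s=p=0\}$.

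Add further vectors $b_{l+c+1},\dots,b_n$ to make the model saturated, and put $Y'=\Omega\times\bA^c\times\Gm^{n-l-c}$. The new group acts transitively on the last factor, and the stabilizer is the old group. So $\MF(Y')\simeq\Db(X)$.

Choose $h_1,\dots,h_l$ so that $\sum h_iD_i$ is ample, put $h_{l+j}=0$ for $1\le j\le c$, and take the remaining $h_i$ very large. For each maximal cone of the fan, ampleness gives an element of $M_\RR\subset\Lambda_\RR^\vee$ that takes the value $h_i$ on the $b_i$ of this cone and on $b_{l+1},\dots,b_{l+c}$, and a strictly smaller value on every other $b_i$. The vectors with equality are linearly independent, so their index set stays admissible after a small generic perturbation of $h$. Hence $Y'$ is contained in a phase $Y$.

The set $Z=Y'\cap\Crit W$ is open in the critical locus of $W$ on $Y$. It is also closed, because $Z/G$ is the coarse space of $X$, which is proper, and $Y/G$ is separated. By Lemma \ref{support}(iii), $\Db(X)\simeq\MF_Z$ is a summand of $\MF(Y)$, and Theorem \ref{lg} applies.
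\end{proof}

\begin{proof}[Proof of Corollary \ref{lunts}]
Hochschild homology is additive in semiorthogonal decompositions \cite{Ku2}. So by the Hochschild--Kostant--Rosenberg theorem a full exceptional collection forces the odd Betti numbers to vanish. For the same reason the genera of the curves in Theorem \ref{main} add up to $\sum_qh^{q+1,q}(X)$. If this sum is zero, all the curves are projective lines and we get a full exceptional collection.

The Hodge--Deligne polynomial of a Tate variety is a polynomial in that of $\bA^1$, so a smooth projective Tate variety has no odd cohomology. For a variety with generically semisimple quantum cohomology the same vanishing is proved in \cite{HMT}.
\end{proof}

\appendix
\section{Codegree computations}\label{app}
\begin{proof}[Proof of Corollary \ref{examples}]
Let $F$ be a face of the Cayley polytope. Denote by $\alpha_i$ the exponent of $x_i$, and by $\beta_1,\dots,\beta_c$ the coordinates on $\ZZ^c$. These functions are integral and nonnegative on $F$, and $\sum\beta_j=1$.

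In cases (a)--(c) let $\delta$ be the stated bound on the degree in $x$, and put $\alpha_0=\delta-\sum_{i\ge1}\alpha_i$. Let $a$ be the number of $\alpha_0,\dots,\alpha_k$ that are not identically zero on $F$, and let $b$ be the corresponding number for the $\beta_j$. Then
$$\mu(F)\ge\max(a/\delta,\,b),\qquad\dim F\le(a-1)+(b-1)+e.$$
In case (a) we get $2\mu(F)\ge a+b\ge\dim F+2-e$. In cases (b) and (c) we get $2\mu(F)\ge a\ge\dim F+2-c-e$.

In case (d) the functions $\alpha_j$ and $\beta_j-\alpha_j$ are nonnegative on $F$ and add up to $1$. Suppose that $a$ of the former and $l$ of the latter are not identically zero on $F$. Then $\mu(F)\ge a+l$. Let $\epsilon$ be the dimension of the Minkowski sum of the Newton polytopes of the corresponding $l$ polynomials $g_j$. The linear span of $F$ has dimension at most $a+l+\epsilon$. Hence $2\mu(F)-\dim F\ge l+1-\epsilon$.

These estimates give all the stated inequalities, including the strict ones.
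\end{proof}

\end{document}
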